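# The curvature decay rates of positively curved Ricci expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Lee showed that the curvature of an expanding gradient Ricci soliton with positive curvature operator need not decay quadratically. We determine all possible rates, in every dimension $n\ge3$. A function $\psi(r)$ is comparable to the maximal curvature at distance $r$ on such a soliton if and only if, up to constants, $\psi$ decreases and $r^2\psi$ increases. The minimal curvature can be prescribed at the same time, with polynomial or Gaussian decay. We also prove that quadratic decay always holds in almost every direction, and we find the sharp bound for the dimension of the set of slow directions. These results follow from a two-sided Gaussian estimate, with optimal exponent, valid on every expander with nonnegative sectional curvature.

## 1. Introduction

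An *expander* is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that
$$\nabla^2f=\operatorname{Ric}+\tfrac12 g .$$
We always assume $n\ge3$ and $\sec\ge0$. Then $f$ has a unique critical point $p$, and $M$ is diffeomorphic to $\mathbb R^n$. Let $R$ be the scalar curvature, which is comparable to $|\operatorname{Rm}|$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the curvature operator, normalized so that the unit sphere has $\operatorname{Rm}=1$. Put $r=d(p,\cdot)$ and
$$\overline R(r)=\max_{\partial B(p,r)}R,\qquad \underline R(r)=\min_{\partial B(p,r)}R\qquad(r\ge1).$$

We write $u\lesssim v$ if $u\le Cv$ for a constant $C$, and $u\asymp v$ if $u\lesssim v\lesssim u$. A positive function $u$ is *almost decreasing* if $u(s)\lesssim u(r)$ for all $r\le s$. *Almost increasing* is defined similarly.

### 1.1. Known results

Schulze and Simon [SS] constructed expanders with $\operatorname{Rm}\ge0$ coming out of the asymptotic cones of manifolds with bounded nonnegative curvature operator and Euclidean volume growth. Deruelle [D1] constructed smoothly conical ones over all smooth simply connected links with $\operatorname{Rm}\ge1$; these have quadratic curvature decay. Consequences of quadratic decay are studied in [CD, D2, CaL, CLX, CH].

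Chow, Lu and Ni [CLN, Ch. 9, §7] asked whether $\operatorname{Rm}>0$ forces $\limsup r^2R<\infty$. Cao and Liu [CaL] asked whether $R$ can decay at most polynomially. Chan and Lee [CL] answered both questions negatively. For each $n\ge3$ they constructed infinitely many expanders with $\operatorname{Rm}>0$ of each of the following kinds:

1. $R\to0$ and $\limsup r^2\lambda_n=\infty$ (their main theorem);
2. $\limsup R>0$;
3. $\liminf r^NR=0$ for every $N$.

The third kind extends an example of Chan and Zhu [CZ]. A remark in [CL] indicates how to improve its upper bound to $\exp(-r^a)$ for any $a<2$. To my knowledge these are the best previous results on the two questions. They do not determine the rates of the examples, the set of possible rates, or the size of the set of exceptional directions.

### 1.2. New results

Let $\phi_t$ be the time $-\log t$ flow of $\nabla f$, and let $g(t)=t\phi_t^*g$ be the associated Ricci flow. As $t\to0$, its distance functions converge to a metric $d_0$ on $M$. The space $(M,d_0)$ is the cone over a compact Alexandrov space $X$, called the *link*.

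This gives polar coordinates $(\rho,\theta)\in(0,\infty)\times X$ on $M\setminus\{p\}$. Here $\rho-r$ is bounded, and the rays $\theta=\mathrm{const}$ are the gradient lines of $f$ (see §2). For a finite measure $\nu$ on $X$ define
$$\delta(\theta,\theta')=\sin\min\{d_X(\theta,\theta'),\tfrac\pi2\},\qquad 
\mathcal G_a\nu(\rho,\theta)=\rho^{n-3}\int_X e^{-\rho^2\delta(\theta,\theta')^2/a}\,d\nu(\theta').$$

**Theorem A.** *On any expander with $\sec\ge0$, the measures $R_{g(t)}\,dv_{g(t)}$ converge vaguely as $t\to0$ to $\rho^{n-3}d\rho\,d\nu$, for a finite measure $\nu$ on $X$. For every $\varepsilon\in(0,1]$,*
$$C^{-1}\,\mathcal G_{4-\varepsilon}\nu(\rho,\theta)\le R(\rho,\theta)\le C\,\mathcal G_{4+\varepsilon}\nu(\rho,\theta)\qquad(\rho\ge1,\ \theta\in X).\tag{1.1}$$
*The constant $C$ depends only on $n$, $\varepsilon$ and an upper bound for $R(p)$.*

No regularity of the link is assumed. Parts (a) and (b) below say exactly which expanders satisfy the conclusions proposed by Chow–Lu–Ni and Cao–Liu.

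**Corollary B.** *Let $M$ be a non-flat expander with $\sec\ge0$.*

*(a) $\overline R(r)\asymp r^{n-3}\sup_\theta\nu(B(\theta,1/r))$. In particular, $\limsup r^2R<\infty$ if and only if $\nu\lesssim\mathcal H^{n-1}$.*

*(b) $\underline R(r)\gtrsim r^{-N}$ for some $N$ if and only if $\inf_\theta\nu(B(\theta,s))\gtrsim s^{N'}$ on $0<s\le1$ for some $N'$.*

*(c) As $\rho\to\infty$, $-4\rho^{-2}\log R(\rho,\theta)\to\delta(\theta,\operatorname{supp}\nu)^2$ uniformly in $\theta$. Hence $\underline R(r)=e^{-(\kappa+o(1))r^2/4}$, where $\kappa=\max_\theta\delta(\theta,\operatorname{supp}\nu)^2\in[0,1]$.*

*(d) For $0<\alpha\le2$, we have $R(\rho,\theta)=O(\rho^{-\alpha})$ for every $\theta$ outside a set of $\mathcal H^{n-3+\alpha}$-measure zero. In particular, the curvature decays at least quadratically in almost every direction.*

Call $\psi:[1,\infty)\to(0,\infty)$ *admissible* if $\psi$ is almost decreasing and $r^2\psi$ is almost increasing.

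**Theorem C (classification of rates).** *Let $n\ge3$.*

*(1) On every non-flat expander with $\sec\ge0$, the function $\overline R$ is admissible and $r^2\underline R$ is almost decreasing.*

*(2) For every admissible $\psi$ there is a continuum of pairwise non-isometric $n$-dimensional expanders with $\operatorname{Rm}>0$ and $\overline R\asymp\psi$. One may require in addition either of the following:*

- *(i) $\underline R\asymp\chi$, for any given $\chi>0$ such that $r^2\chi$ is almost decreasing and $\chi(2r)\gtrsim\chi(r)$;*
- *(ii) $\underline R(r)=e^{-(\kappa+o(1))r^2/4}$, for any given $\kappa\in(0,1)$.*

*(3) If $r^\gamma\psi$ is almost decreasing for some $\gamma>0$, the examples in (2) have a direction $\theta_+$ with $\lambda_n(\rho,\theta_+)\asymp\psi(\rho)$.*

For example, $\overline R\asymp r^{-\alpha}$ and $\underline R\asymp r^{-\beta}$ occur together if and only if $0\le\alpha\le2\le\beta$. The three kinds of examples in [CL] follow from the cases $\psi=1/r$, $\psi=1$ and (ii). The index $n$ in (3) is optimal by Remark 3.2. I do not decide whether the endpoint $\kappa=1$ can occur with $\operatorname{Rm}>0$.

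Finally, a single soliton attains the dimension bound of Corollary B(d) for every exponent and in every open set.

**Theorem D.** *For every $n\ge3$ there is an expander with $\operatorname{Rm}>0$ and $|\operatorname{Rm}|\to0$ at infinity such that, for every $\alpha\in(0,2]$ and every nonempty open $O\subset X$,*
$$\dim_H\Big\{\theta\in O:\lim_{\rho\to\infty}\rho^\alpha R(\rho,\theta)=\infty\Big\}=n-3+\alpha .$$

### 1.3. Method

Along the Ricci flow, the measure $R\,dv$ diffuses and loses mass at the rate $(R^2-2|\operatorname{Ric}|^2)\,dv$. The obvious bound for this loss is $Ct^{-1}R\,dv$, and $t^{-1}$ is not integrable at $0$. The main step, Lemma 3.3, replaces $t^{-1}$ by $t^{-1/2}$ after integration in space. This makes the lower bound in (1.1) possible.

Scalar curvature measures on singular limits were constructed by Lebedeva and Petrunin [LP] and, through the Ricci flow and the same loss term, by Lott [Lo]. Pairing the Einstein tensor with a Hessian inequality is also used by Xu [Xu] and Chan–Lee–Li [CLL] to estimate integrals of $R$. The Gaussian weights below follow the integral method for heat kernels [Gr]. Approximating singular links by smooth ones follows [La, CL].

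## 2. The cone

Write $m=n-1$. After adding a constant to $f$, the standard soliton identities read
$$\nabla R=-2\operatorname{Ric}(\nabla f),\qquad R+|\nabla f|^2=f.\tag{2.1}$$
So $R$ is nonincreasing along the gradient lines of $f$. These all issue from $p$, and therefore
$$A:=f(p)=R(p)=\max R.$$
In §§2–3, constants depend only on $n$, an upper bound for $A$, and the parameters $\varepsilon,\eta$ when present, unless stated otherwise.

From $\nabla^2f\ge g/2$ and (2.1) we get
$$r/2\le|\nabla f|\le\sqrt f\le r/2+\sqrt A.\tag{2.2}$$
In an orthonormal basis, $R/2-\operatorname{Ric}(e_1,e_1)=\sum_{2\le i<j}\sec(e_i,e_j)$. Hence
$$0\le\operatorname{Ric}\le\tfrac R2g.\tag{2.3}$$
In particular $|\nabla R|\le R|\nabla f|$, so $R>0$ everywhere unless $M$ is flat. Theorem A is trivial in the flat case, and we assume $R>0$ through §4. By Shi's estimates, all derivatives of the curvature are bounded.

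The metrics $g(t)$ are nonincreasing in $t$ and satisfy $R\le A/t$. A subscript $t$ refers to $g(t)$. By the Hamilton–Perelman estimate [Pe, Lemma 8.3], there is $\Lambda=\Lambda(n,A)$ such that
$$\int_\gamma\operatorname{Ric}(\gamma',\gamma')\le\Lambda/\sqrt t\tag{2.4}$$
for every minimizing unit speed $g(t)$-geodesic $\gamma$. Thus $d_0=\lim_{t\to0}d_t$ exists, induces the topology of $M$, and satisfies
$$d_t\le d_s\le d_t+2\Lambda\sqrt t\qquad(0\le s\le t).\tag{2.5}$$

**Lemma 2.1.** *$\operatorname{vol}_tB_t(x,s)\ge cs^n$ for all $x\in M$ and $s,t>0$.*

*Proof.* The function $f$ strictly increases along geodesics from $p$, so there is no geodesic loop at $p$. Klingenberg's lemma and the curvature bound give $\operatorname{vol}_1B_1(p,1)\ge c$. For $t\le1$, (2.5) and $dv_t\ge dv_1$ give
$$t^{n/2}\operatorname{vol}_1B_1\big(p,(1+2\Lambda)/\sqrt t\big)=\operatorname{vol}_tB_t(p,1+2\Lambda)\ge c.$$
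Let $t\to0$ and apply Bishop–Gromov. ∎

The space $(M,d_t,p)$ is isometric to $(M,\sqrt t\,d_1,p)$, so $(M,d_0,p)$ is the asymptotic cone of $M$. Since $\sec\ge0$ and the volume growth is Euclidean, it is the Euclidean cone, with vertex $p$, over an $m$-dimensional Alexandrov space $X$ of curvature $\ge1$ (see [BBI, Ch. 10] and [SS]). In particular $\operatorname{diam}X\le\pi$, so $d_X/\pi\le\delta\le d_X$. Also
$$\mathcal H^m(B(\theta,s))\asymp s^m\qquad(0<s\le\pi).\tag{2.6}$$

Put $\rho=d_0(p,\cdot)$, so that $r\le\rho\le r+2\Lambda$. The identity $g(st)=s\phi_s^*g(t)$ shows that $\phi_s$ multiplies $d_0$ by $s^{-1/2}$. For $s<1$, (2.2) gives
$$d_t(x,\phi_sx)=\sqrt t\,d_1(\phi_tx,\phi_{st}x)\le\sqrt t\int_{st}^t\Big(\frac{\rho(x)}{2\sqrt\tau}+\sqrt A\Big)\frac{d\tau}\tau .$$
As $t\to0$, the right side tends to $\rho(\phi_sx)-\rho(x)$. So $x$ and $\phi_sx$ lie on the same ray of the cone:
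$$\phi_s(\rho,\theta)=(\rho/\sqrt s,\theta).$$
Consequently $R(\rho,\theta)$ is nonincreasing in $\rho$. It follows that $\overline R$ and $\underline R$ are nonincreasing, and that
$$\begin{aligned}\sup_\theta R(r+2\Lambda,\theta)&\le\overline R(r)\le\sup_\theta R(r,\theta),\\ \inf_\theta R(r+2\Lambda,\theta)&\le\underline R(r)\le\inf_\theta R(r,\theta).\end{aligned}\tag{2.7}$$

## 3. Proof of Theorem A

Write $R(x,t)=R_{g(t)}(x)$ and $\mu_t=R\,dv_t$. The first lemma comes from the equality case of Hamilton's trace Harnack inequality [H2].

**Lemma 3.1.** *We have $|\nabla R|^2\le R(\partial_tR+R/t)$. Hence, for $0<s<t$,*
$$sR(y,s)\le tR(x,t)\exp\frac{d_s(x,y)^2}{4(t-s)}.\tag{3.1}$$

*Proof.* Since $tR(x,t)=R(\phi_tx)$, at $t=1$ we have
$$\partial_tR+R=2\operatorname{Ric}(\nabla f,\nabla f).\tag{3.2}$$
By (2.1) and (2.3), $|\nabla R|^2=4|\operatorname{Ric}(\nabla f)|^2\le2R\operatorname{Ric}(\nabla f,\nabla f)$. This proves the first claim at $t=1$, and scaling gives it for all $t$.

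Let $\gamma:[s,t]\to M$ be a minimizing constant speed $g(s)$-geodesic from $y$ to $x$. Then
$$\frac d{d\tau}\log\big(\tau R(\gamma(\tau),\tau)\big)\ge|\nabla\log R|^2-|\nabla\log R||\dot\gamma|_\tau\ge-\tfrac14|\dot\gamma|_s^2 .$$
Integration gives (3.1). ∎

**Remark 3.2.** The left side of (3.2) is bounded. If $\operatorname{Rm}\ge0$, then (2.2) gives
$$\lambda_{n-1}\le\lambda_1+\dots+\lambda_{n-1}\le\operatorname{Ric}(\nabla f,\nabla f)/|\nabla f|^2\le Cr^{-2}.$$

A *weight* is a positive locally Lipschitz function $w$ on $M$ such that $w+|\nabla w|^2/w$ is bounded and decays exponentially. For $t$ in a compact subset of $(0,\infty)$, the metrics $g(t)$ are uniformly equivalent and have polynomial volume growth, and $R,\nabla R,\Delta R$ are bounded. This justifies the differentiations and integrations by parts below.

**Lemma 3.3.** *For every weight $w$ and every $t>0$,*
$$0\le\int(R^2-2|\operatorname{Ric}|^2)\,w\,dv_t\le\sqrt{A/t}\int R\,|\nabla w|_t\,dv_t .$$

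*Proof.* By scaling we may take $t=1$. Set
$$T=\tfrac R2g-\operatorname{Ric},\qquad U=f-\tfrac14r^2 .$$
Then $\operatorname{div}T=0$ and $0\le T\le\frac R2g$. Moreover $R^2-2|\operatorname{Ric}|^2=2\langle T,\operatorname{Ric}\rangle\ge0$.

We claim that $|\nabla U|^2\le A$ almost everywhere. Let $x\ne p$ lie outside the cut locus of $p$. Let $\gamma$ be the minimizing unit speed geodesic from $p$ to $x$, and put $F=f\circ\gamma$. By (2.1),
$$|\nabla U|^2(x)=F(r)-rF'(r)+\tfrac14r^2-R(x).$$
The function $F(s)-sF'(s)+s^2/4$ equals $A$ at $s=0$. Its derivative is $-s(F''-\frac12)\le0$. This proves the claim.

The function $r^2$ is locally semiconcave, and Hessian comparison gives $\nabla^2r^2\le2g$ in the sense of distributions. Hence $\nabla^2U\ge\operatorname{Ric}$ in that sense. For smooth compactly supported $w\ge0$, test this against $wT$ and use $\operatorname{div}T=0$:
$$2\int\langle T,\operatorname{Ric}\rangle w\le-2\int T(\nabla U,\nabla w)\le\sqrt A\int R|\nabla w|.$$
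Approximation extends the inequality to weights. ∎

**Lemma 3.4.** *For a weight $w$, put $I(t)=\int w\,d\mu_t$ and $K(t)=\int w^{-1}|\nabla w|_t^2\,d\mu_t$. Then*
$$|I'|\le K+C_0\sqrt{IK/t},\qquad C_0=\sqrt A+\sqrt{1+A}.$$

*Proof.* Let $J=\int R^{-1}|\nabla R|^2w\,dv_t$, which is finite by Lemma 3.1. Integration by parts and Cauchy–Schwarz give $|\int w\,\Delta R\,dv_t|\le\sqrt{JK}$.

We have $\partial_tR=\Delta R+2|\operatorname{Ric}|^2$ and $2|\operatorname{Ric}|^2\le R^2\le AR/t$. So Lemma 3.1 yields
$$J\le\sqrt{JK}+(1+A)I/t,\qquad\text{hence}\qquad\sqrt J\le\sqrt K+\sqrt{(1+A)I/t}.$$
Finally,
$$I'=\int w\,\Delta R\,dv_t-\int(R^2-2|\operatorname{Ric}|^2)w\,dv_t .$$
By Lemma 3.3, the last integral lies between $0$ and $\sqrt{A/t}\sqrt{IK}$. The result follows. ∎

We now prove Theorem A in four steps.

**Step 1: the limit measure.** Let $w=e^{-r}+\zeta$ with $0\le\zeta\in C_c^\infty(M)$. There is $\lambda=\lambda(w)$ such that $|\nabla w|_t\le|\nabla w|_1\le\lambda w$ for $t\le1$. Lemma 3.4 gives
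$$|(\log I)'|\le\lambda^2+C_0\lambda t^{-1/2},$$
so $I(t)$ has a finite limit as $t\to0$. Subtracting the case $\zeta=0$ shows that $\mu_t$ converges vaguely to a Radon measure $\mu_0$. Also, $\int e^{-r}d\mu_t$ stays bounded.

Self-similarity gives $\mu_0(\phi_sE)=s^{1-n/2}\mu_0(E)$. Thus $\mu_0$ is homogeneous of degree $n-2>0$ on the cone. It therefore has no atom at $p$, and $\mu_0=\rho^{n-3}d\rho\,d\nu$ with $\nu(E)=(n-2)\mu_0((0,1]\times E)$.

**Step 2: Gaussian integrals.** Fix $x\in M$ and $\eta\in(0,\frac1{10})$, and put $D=d_2(x,\cdot)$. For $0\le t\le2$ we have $D\le d_t(x,\cdot)\le D+3\Lambda$. Define
$$I(t,\tau)=\int e^{-D^2/4\tau}\,d\mu_t .$$
This function increases in $\tau$. By Step 1, it is continuous on $[0,2]\times(0,\infty)$.

For $0<t\le2$ we have $|\nabla D|_t\le1$, so $K\le\partial_\tau I$ for this weight. Lemma 3.4 and Young's inequality give
$$|\partial_tI|\le\beta'(t)\,\partial_\tau I+\frac{C_0^2}{4\eta\sqrt t}\,I,\qquad\beta(t)=t+2\eta\sqrt t .$$
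Integrate along the curves $\tau\pm\beta(t)=\mathrm{const}$. For $0<t\le2$ and $\tau>0$ we obtain
$$I(t,\tau)\le C\,I(0,\tau+\beta(t)),\qquad I(0,\tau)\le C\,I(t,\tau+\beta(t)).\tag{3.3}$$

**Step 3: pointwise bounds.** By (3.1) and (2.5), $R(x,1)\le CR(y,1+\eta)$ for all $y\in B_{1+\eta}(x,1)$. Integrate over this ball and use Lemma 2.1 and (3.3):
$$R(x,1)\le C\,I(1+\eta,\eta)\le C\,I(0,1+5\eta).$$

For the opposite bound, note that $\beta(\eta)\le3\eta$. Apply (3.3), and then (3.1) between the times $\eta$ and $1$:
$$\begin{aligned}I(0,1-5\eta)&\le C\,I(\eta,1-2\eta)\\&\le CR(x,1)\int\exp\Big(\frac{(D+3\Lambda)^2}{4(1-\eta)}-\frac{D^2}{4(1-2\eta)}\Big)dv_\eta\le CR(x,1).\end{aligned}$$
The last step uses Bishop's volume bound.

Since $\eta$ is arbitrary and $|D-d_0(x,\cdot)|\le3\Lambda$, for every $\varepsilon\in(0,1]$ we get
$$C^{-1}\int e^{-d_0(x,\cdot)^2/(4-\varepsilon/2)}d\mu_0\le R(x)\le C\int e^{-d_0(x,\cdot)^2/(4+\varepsilon/2)}d\mu_0 .\tag{3.4}$$

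**Step 4: radial integration.** Let $x=(\rho,\theta)$ with $\rho\ge1$. Write $y=(\sigma,\theta')$ and $\delta=\delta(\theta,\theta')$. The distance from $x$ to the ray $\theta'$ is $\rho\delta$. It is attained at some parameter $\sigma_0\ge0$.

For $\eta\in(0,1)$ we have $d_0(x,y)^2\ge(1-\eta)\rho^2\delta^2+\eta(\rho-\sigma)^2$. Choose $\eta$ small in terms of $\varepsilon$ and integrate (3.4) against $\sigma^{n-3}d\sigma$. This gives the upper bound in (1.1).

For the lower bound, restrict to $\sigma\in[\sigma_0+1,\sigma_0+2]$. There $d_0(x,y)\le\rho\delta+2$. Also $\sigma\ge\rho/(1+\rho\delta)$, because $\rho\le\sigma_0+\rho\delta$. So the radial integral is at least
$$\rho^{n-3}(1+\rho\delta)^{3-n}e^{-(\rho\delta+2)^2/(4-\varepsilon/2)}\ge c\,\rho^{n-3}e^{-\rho^2\delta^2/(4-\varepsilon)}.$$
This proves Theorem A. ∎

## 4. Proofs of Corollary B and Theorem C(1)

From now on, implicit constants may depend on the soliton. Say that a finite measure $\nu$ on $X$ *controls* $M$ if, for every $\varepsilon\in(0,1]$, (1.1) holds with some constant. The arguments of this section apply to any controlling measure. We will use this in §§6–7.

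Decomposing $X$ into annuli in (1.1) gives
$$\rho^{n-3}\nu(B(\theta,1/\rho))\lesssim R(\rho,\theta)\lesssim\rho^{n-3}\sum_{j\ge1}e^{-cj^2}\nu(B(\theta,j/\rho)).\tag{4.1}$$

*Proof of Corollary B.* (a) Put $V(s)=\sup_\theta\nu(B(\theta,s))$. By (2.6) and a covering argument,
$$V(Ls)\lesssim L^mV(s)\qquad(L\ge1).\tag{4.2}$$
Now (4.1) and (2.7) give $\overline R(r)\asymp r^{n-3}V(1/r)$. Thus $r^2\overline R$ is bounded exactly when $V(s)\lesssim s^m$. By (2.6) and the definition of Hausdorff measure, this is equivalent to $\nu\lesssim\mathcal H^m$.

(b) One implication is the lower bound in (4.1). For the other, (1.1) gives
$$\rho^{3-n}R(\rho,\theta)\lesssim\nu(B(\theta,\rho^{-1/2}))+e^{-c\rho}.$$
If $R\gtrsim\rho^{-N}$, the last term can be absorbed for large $\rho$.

(c) Since $M$ is not flat, $\nu\ne0$. Let $\delta_*=\delta(\theta,\operatorname{supp}\nu)$. By compactness, $\nu(B(\theta',\varepsilon))$ has a positive lower bound over $\theta'\in\operatorname{supp}\nu$. Hence
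$$c_\varepsilon\,e^{-\rho^2(\delta_*+\varepsilon)^2/(4-\varepsilon)}\le R(\rho,\theta)\le C_\varepsilon\,\rho^{n-3}e^{-\rho^2\delta_*^2/(4+\varepsilon)}.$$
Take logarithms, let $\rho\to\infty$, and then let $\varepsilon\to0$. The statement about $\underline R$ follows from (2.7).

(d) Let $q=n-3+\alpha$. By (4.1), $R(\rho,\theta)=O(\rho^{-\alpha})$ unless $\theta$ belongs to
$$E=\Big\{\theta:\limsup_{s\to0}s^{-q}\nu(B(\theta,s))=\infty\Big\}.$$
Given $L$, each point of $E$ is the centre of arbitrarily small balls with $\nu(B(\theta,s))\ge Ls^q$. The $5r$-covering lemma gives $\mathcal H^q(E)\le C\nu(X)/L$. Let $L\to\infty$. ∎

*Proof of Theorem C(1).* The function $\overline R$ is nonincreasing. By (4.2), $r^2\overline R(r)\asymp r^mV(1/r)$ is almost increasing. So $\overline R$ is admissible.

Put $\ell(\rho)=\inf_\theta R(\rho,\theta)$. Fix $\theta\in X$, $r\ge1$ and $s\ge10r$. For $\xi\in B(\theta,1/r)$ we have $d_X(\xi,\theta')^2\ge\frac12d_X(\theta,\theta')^2-r^{-2}$. Since $5\pi^2<50$,
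$$\begin{aligned}e^{-s^2\delta(\xi,\theta')^2/5}&\le e^{-s^2d_X(\xi,\theta')^2/100}\,e^{-r^2d_X(\xi,\theta')^2}\\&\lesssim e^{-s^2d_X(\xi,\theta')^2/100}\,e^{-r^2\delta(\theta,\theta')^2/3}.\end{aligned}$$
By (2.6), the $\xi$-integral of the first factor is $\lesssim s^{-m}$. Using both sides of (1.1) with $\varepsilon=1$, we get
$$r^{-m}\ell(s)\lesssim\int_{B(\theta,1/r)}\mathcal G_5\nu(s,\xi)\,d\mathcal H^m(\xi)\lesssim s^{-2}r^{3-n}\mathcal G_3\nu(r,\theta)\lesssim s^{-2}r^{3-n}R(r,\theta).$$
Thus $s^2\ell(s)\lesssim r^2\ell(r)$. By (2.7), $s^2\underline R(s)\lesssim r^2\underline R(r)$ when $s\ge10(r+2\Lambda)$. For the remaining $s\ge r$, use that $\underline R$ is nonincreasing. ∎

## 5. Expanders over singular links

We use two known results.

**(F1)** Let $h$ be a smooth metric on $S^m$, $m\ge2$, with $\operatorname{Rm}(h)\ge1$. There is an expander with $\operatorname{Rm}\ge0$ that is smoothly asymptotic to $g_c=d\rho^2+\rho^2h$ [D1, Theorem 1.3]. Its link is $(S^m,h)$, and $g(t)\to g_c$ in $C^\infty_{\rm loc}(M\setminus\{p\})$ as $t\to0$ ([Si, Theorem 4.3.1]; see also [CL, §5]).

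**(F2)** A complete Ricci flow on $[0,\infty)$ with bounded nonnegative curvature operator and asymptotic volume ratio at least $v>0$ satisfies $R\le C(n,v)/t$ ([Pe, §11], [SS]). Applied to $g(1+t)$ on an expander, this gives $A\le C(n,v)$.

For the expander in (F1), the measure of Theorem A is therefore
$$\nu_h=\big(R_h-m(m-1)\big)\,dv_h .$$

To obtain strict positivity we use two functions of the curvature operator:
$$S_1=\lambda_1+\dots+\lambda_n,\qquad S_2=\min_\omega\langle\operatorname{Rm}\omega,\omega\rangle .$$
The second is defined only for $n\ge4$. In it, $\omega=e_1\wedge e_2+e_3\wedge e_4$ ranges over orthonormal four-frames. Let $S$ denote either function.

Suppose $\operatorname{Rm}(h)\ge1+k$ at $\theta$, with $k\ge0$. Then $\operatorname{Rm}(g_c)\ge k\rho^{-2}\Pi$ at $(\rho,\theta)$, where $\Pi$ is the projection onto $\Lambda^2(\partial_\rho^\perp)$. Since $\dim\ker\Pi=n-1$ and $|\Pi\omega|^2=2-|\iota_{\partial_\rho}\omega|^2\ge1$, we get
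$$S(g_c)(\rho,\theta)\ge k\rho^{-2}.\tag{5.1}$$

**Lemma 5.1.** *Let $M$ be as in (F1). Suppose $S(g_c)\ge\sigma>0$ on the ball $B_0(y,b)$, where $0<b<\rho(y)$. Then $S(g)\ge c(n,A,b,L)\,\sigma$ on $B_0(y,L)$.*

*Proof.* The function $S$ is the minimum of $\operatorname{tr}(\operatorname{Rm}\circ Q)$ over a compact $O(n)$-invariant set of nonnegative operators $Q$. In Uhlenbeck's frames, $(\partial_t-\Delta)\operatorname{Rm}\ge0$ whenever $\operatorname{Rm}\ge0$ [H1]. Hence $(\partial_t-\Delta)S\ge0$ in the barrier sense.

We construct a subsolution. Let $d=d_t(y,\cdot)$. By (2.4), Laplacian comparison and Calabi's trick,
$$(\partial_t-\Delta)d^2\ge-2\Lambda d/\sqrt t-2n$$
in the barrier sense. Put $\Gamma=2(\Lambda+n)$ and $q=\sqrt{d^2+t}+\Gamma\sqrt t$. Then $(\partial_t-\Delta)q\ge0$ and $|\nabla q|^2=d^2/(d^2+t)$.

For $\eta\in(0,1)$ set
$$\tau=t+\eta,\qquad N=3+(2+\Gamma)^2,\qquad w=\tau^{-N}e^{-q^2/\tau}.$$
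Then
$$\frac{(\partial_t-\Delta)w}w\le\frac{2-N}\tau+\frac{q^2}{\tau^2}\big(1-4|\nabla q|^2\big)\le-\frac1\tau .$$
Indeed, $|\nabla q|^2\ge\frac12$ where $d^2\ge t$, while $q^2\le(2+\Gamma)^2\tau$ where $d^2\le t$.

So $Z=\sigma(\eta^Nw-e^{-b^2/\eta})$ is a strict subsolution. It is continuous on $M\times[0,1]$ and negative outside a compact set. At $t=0$ it is at most $\sigma$, and it is nonpositive outside $B_0(y,b)$.

A negative infimum of $S-Z$ on $M\times(0,1]$ would therefore be attained at a positive time, contradicting the differential inequalities. Hence $S\ge Z$. At $t=1$, on $B_0(y,L)$,
$$Z\ge\sigma\big((\eta/2)^Ne^{-(L+1+\Gamma)^2}-e^{-b^2/\eta}\big).$$
Fix $\eta$ so small that the bracket is positive. ∎

**Proposition 5.2.** *Let $h_i$ be smooth metrics on $S^m$ with $\operatorname{Rm}(h_i)\ge1$ and $\inf_i\operatorname{vol}(h_i)>0$. Suppose that $d_{h_i}$ converges uniformly to a metric $d$, and that $\nu_{h_i}$ converges weakly to a finite measure $\bar\nu$. Then there is an expander with $\operatorname{Rm}\ge0$ and link $(S^m,d)$ that has the following properties.*

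*(a) The measure $\bar\nu$ controls $M$.*

*(b) Let $\rho\ge2$, $b\in(0,1]$ and $d(\theta,\theta_0)\le L/\rho$. If $\operatorname{Rm}(h_i)\ge1+k$ on $B(\theta_0,b/\rho)$ for all large $i$, then $S(\rho,\theta)\ge ck\rho^{-2}$. Here $c>0$ depends only on $n,b,L$ and the volume bound.*

*(c) Suppose that, for some $k>0$, $\operatorname{Rm}(h_i)\ge1+k$ on a fixed nonempty open set for all large $i$. Suppose also that $\lim_{\rho\to\infty}R(\rho,\theta)=0$ for all but at most one $\theta$. Then $\operatorname{Rm}>0$.*

*Proof.* Let $(M_i,g_i,f_i,p_i)$ be given by (F1). By (F2), the numbers $A_i$ are bounded. By Lemma 2.1, (2.2), the soliton equation and Hamilton's compactness theorem [H3], a subsequence converges smoothly to an expander $(M,g,f,p)$ with $\operatorname{Rm}\ge0$. Let $\Phi_i$ be the pointed embeddings that realize the convergence.

The gradient flows converge, so $d_{i,t}(\Phi_ix,\Phi_iy)\to d_t(x,y)$ locally uniformly for each $t>0$. Since (2.5) is uniform in $i$, this also holds for $t=0$.

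Identify each $M_i$ with the cone over $S^m$. The metrics $d_{i,0}$ converge locally uniformly to the cone metric over $d$. By the Arzelà–Ascoli argument, a subsequence of $\Phi_i$ converges to a vertex-preserving isometry from $(M,d_0)$ onto the cone over $(S^m,d)$. We use it to identify these two spaces.

We have $|\nabla\operatorname{Rm}(g_i)|\le C$ and $d_{i,1}\le d_{i,0}$. So the functions $R(g_i)$ and $S(g_i)$ are uniformly Lipschitz for $d_{i,0}$. They therefore converge at each point $(\rho,\theta)$ to $R(g)$ and $S(g)$.

(a) The constant in Theorem A is uniform in $i$, so (1.1) passes to the limit.

(b) For large $i$, every point of the $d_{i,0}$-ball of radius $b/4$ about $(\rho,\theta_0)$ has radial coordinate at most $2\rho$ and direction in $B(\theta_0,b/\rho)$. Also $d_{i,0}((\rho,\theta),(\rho,\theta_0))<L+1$. Apply (5.1) and Lemma 5.1 to $M_i$, and let $i\to\infty$.

(c) By (b), there is a point where $\lambda_n>0$ and, if $n\ge4$, also $S_2>0$.

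Suppose that $M$ is a product with factors of dimensions $j$ and $n-j$. At that point $j(n-j)\le\dim\ker\operatorname{Rm}\le n-1$, so $M=\mathbb R\times M'$. The soliton equation gives $f=s^2/4+f_{M'}$ for a suitable coordinate $s$ on $\mathbb R$. The two halves of the $\mathbb R$-line through $p$ are then distinct gradient lines on which $R\equiv A>0$. This contradicts the hypothesis. Since $M$ is simply connected, de Rham's theorem shows that its holonomy is irreducible.

By Myers' theorem, $M$ is not Einstein. Irreducible symmetric spaces are Einstein, and so are manifolds whose holonomy is in Berger's list and differs from $SO(n)$ and $U(n/2)$ [Be, Ch. 10]. So the holonomy is one of these two groups.

In the Kähler case, $e_1\wedge e_2-Je_1\wedge Je_2$ lies in $\ker\operatorname{Rm}$, so $S_2\equiv0$. This is excluded, and the holonomy is $SO(n)$. By Hamilton's strong maximum principle [H1, §8] and self-similarity, the image of $\operatorname{Rm}$ is a parallel subbundle. By the Ambrose–Singer theorem it equals the holonomy algebra, which is all of $\Lambda^2$. ∎

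## 6. Proof of Theorem C(2) and (3)

### The links

Fix $z_0\in(0,1)$, with $z_0>\kappa$ in case (ii). A *profile* is a smooth nondecreasing function $P:(0,1]\to[0,1]$ with $P(z)=z$ for $z\ge z_0$. Fix $0<\tau<z_0^{-1}-1$, and let
$$\Sigma=\{(y,y_n)\in\mathbb R^m\times\mathbb R:|y|^2+y_n^2=(1+\tau)^{-1}\},$$
with poles $\theta_\pm$. Write $a=|y|$ and $z=a^2$.

Given profiles $P_\pm$, define on the two punctured hemispheres
$$h=\frac{da^2}{1-a^2-\tau P_\pm(a^2)}+a^2g_{S^{m-1}} .$$
Where $z\ge z_0$, this is the round metric of $\Sigma$. So $h$ is smooth across the equator, and has constant curvature $1+\tau$ near it. Where $z\le z_0$, the denominator lies in $[1-(1+\tau)z_0,1]$. Hence $h$ is bi-Lipschitz to the round metric, with constants independent of the profiles.

By the warped product formulas, the eigenvalues of $\operatorname{Rm}(h)$ are
$$1+\tau P_\pm'(z)\qquad\text{and, if }m\ge3,\qquad1+\tau P_\pm(z)/z.\tag{6.1}$$
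So $\operatorname{Rm}(h)\ge1$, and
$$u:=R_h-m(m-1)=\tau(m-1)\Big(2P_\pm'+(m-2)\frac{P_\pm}z\Big)=2\tau(m-1)\,z^{1-\frac m2}\big(z^{\frac m2-1}P_\pm\big)'.\tag{6.2}$$

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $i>1/z_0$, the profiles $\zeta(iz)P_\pm(z)$ vanish near $0$. They therefore define smooth metrics $h_i$ on $\Sigma$, with $\operatorname{Rm}(h_i)\ge1$.

These metrics are uniformly bi-Lipschitz to the round one, and they equal $h$ outside two shrinking caps. Hence $d_{h_i}$ converges uniformly to a metric $d$ that is bi-Lipschitz to the round distance.

For $s^2\le z_0$, let $\Omega_\pm(s)$ be the cap $\{a<s\}$ about $\theta_\pm$. On it, $dv_{h_i}\asymp z^{m/2-1}dz\,dv_{S^{m-1}}$. Integrating (6.2) gives $\nu_{h_i}(\Omega_\pm(s))\asymp s^{m-2}P_\pm(s^2)$ for $i>s^{-2}$. After passing to a subsequence, $\nu_{h_i}$ converges weakly to a measure $\bar\nu$ with
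$$\bar\nu=u\,dv_h\ \text{ off the poles},\qquad\bar\nu(\Omega_\pm(s))\asymp s^{n-3}P_\pm(s^2).\tag{6.3}$$
Let $M$ be the expander given by Proposition 5.2.

### The profiles

Put $H(z)=\psi(z^{-1/2})$ for $0<z\le1$. Admissibility says that $H$ is almost increasing and $H/z$ is almost decreasing. Consequently
$$H_1(z)=\inf_{0<w\le1}H(w)(1+z/w)$$
is comparable to $H$ on $(0,1]$. It is concave and nondecreasing.

Take a smooth probability density $\varphi$ supported in $[\frac12,1]$, and put
$$H_2(z)=z+\int H_1(\lambda z)\varphi(\lambda)\,d\lambda .$$
This function is smooth and concave, with $H_2\asymp H$ and $1\le H_2'\le H_2/z$. Let $P_+$ be a small positive multiple of $H_2$ on $(0,z_0/2]$, extended to a profile with positive derivative. Then
$$P_+\asymp H,\qquad1\lesssim P_+'\lesssim H/z.\tag{6.4}$$

In case (i), put $k(z)=\chi(z^{-1/2})/z$. This function is almost increasing, hence bounded, and it varies by a bounded factor on dyadic intervals. A dyadic partition of unity gives a smooth function $\tilde k\asymp k$. Let $P_-$ be a small positive multiple of $\int_0^z\tilde k$ on $(0,z_0/2]$, extended to a profile with positive derivative. Then
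$$P_-'\asymp k,\qquad P_-\lesssim zk.\tag{6.5}$$

In case (ii), choose a profile with $P_-=0$ on $(0,\kappa]$ and $P_-'>0$ on $(\kappa,1]$.

In both cases, $u$ is bounded on the lower hemisphere and $\bar\nu(\{\theta_-\})=0$. Put $s_\pm=d(\theta_\pm,\cdot)$. Extend $\psi$ and $\chi$ to arguments less than $1$ by their values at $1$.

### The maximal curvature and positivity

By (6.2)–(6.4),
$$u\lesssim s_+^{-2}\psi(1/s_+),\qquad\bar\nu(B(\theta_+,s))\asymp s^{n-3}\psi(1/s)\quad(0<s\le\pi).$$
Let $s\le1$. If $s_+(\theta)\le2s$, then $B(\theta,s)\subset B(\theta_+,3s)$. Otherwise $s_+\ge s$ on $B(\theta,s)$, and there $u\lesssim s^{-2}\psi(1/s)$ because $r^2\psi$ is almost increasing. Therefore
$$\sup_\theta\bar\nu(B(\theta,s))\asymp s^{n-3}\psi(1/s).$$
Corollary B(a), applied to the controlling measure $\bar\nu$, gives $\overline R\asymp\psi$.

Near any $\theta\ne\theta_+$, the measure $\bar\nu$ has bounded density. So $R(\rho,\theta)=O(\rho^{-2})$ by (4.1). Proposition 5.2(c), applied with a band around the equator, gives $\operatorname{Rm}>0$.

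### The minimal curvature

In case (i), (6.4) and (6.5) give $u\gtrsim s_-^{-2}\chi(1/s_-)$ off the poles. For a small fixed $c>0$ and all $s\le1$, the set $B(\theta,s)\setminus B(\theta_-,cs)$ has volume $\gtrsim s^m$. On it $u\gtrsim s^{-2}\chi(1/s)$, by the two assumptions on $\chi$. So (4.1) gives $R(\rho,\theta)\gtrsim\chi(\rho)$, uniformly in $\theta$.

Conversely, (6.3) and (6.5) give $\bar\nu(B(\theta_-,s))\lesssim s^{n-3}\chi(1/s)$ for $s\le1$. Since $\chi(2r)\gtrsim\chi(r)$ and $\bar\nu$ is finite, there is $N$ with
$$\bar\nu(B(\theta_-,j/\rho))\lesssim j^N\rho^{3-n}\chi(\rho)\qquad(j,\rho\ge1).$$
Then (4.1) gives $R(\rho,\theta_-)\lesssim\chi(\rho)$. By (2.7), $\underline R\asymp\chi$.

In case (ii), $\operatorname{supp}\bar\nu=\Sigma\setminus\Omega_-(\sqrt\kappa)$. The omitted cap is isometric to a ball of radius $\arcsin\sqrt\kappa<\pi/2$ in the unit sphere. Hence $\max_\theta\delta(\theta,\operatorname{supp}\bar\nu)^2=\kappa$, and Corollary B(c) applies.

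### A continuum of examples

The link is an isometry invariant of $M$, and it contains an open set of constant curvature $1+\tau$. Open sets of different constant curvatures are disjoint, so a compact metric space contains such sets for only countably many values of $\tau$. Varying $\tau$ therefore gives a continuum of isometry classes. This proves (2).

### The eigenvalue $\lambda_n$

Suppose $r^\gamma\psi$ is almost decreasing. Then there is $L_0>1$ such that $H_2(L_0z)\ge2H_2(z)$ for $z\le1/L_0$. Concavity gives $H_2'(z)\ge H_2(z)/(L_0z)$. By (6.1), $\operatorname{Rm}(h)\ge1+cH(z)/z$ near $\theta_+$.

For large $\rho$, choose $\theta_0$ with $s_+(\theta_0)=2/\rho$. For all large $i$ we have $\operatorname{Rm}(h_i)\ge1+c\rho^2\psi(\rho)$ on $B(\theta_0,1/\rho)$. Proposition 5.2(b) gives
$$n\lambda_n(\rho,\theta_+)\ge S_1(\rho,\theta_+)\gtrsim\psi(\rho).$$
For bounded $\rho$, this follows from $\operatorname{Rm}>0$. Finally, $\lambda_n\le R\lesssim\psi$. This proves (3). ∎

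When $\psi=r^{-2}$ in case (ii), one may take $P_+(z)=z$. Then $h$ is smooth and (F1) applies directly. So every Gaussian rate $\kappa\in(0,1)$ also occurs on smoothly conical expanders.

## 7. Proof of Theorem D

### The link

For each rational $\gamma\in(0,1)$ and each open subinterval of $(-1,1)$ with rational endpoints, choose a self-similar Cantor set $Z$ of dimension $\gamma$ in that interval. Its natural probability measure satisfies
$$\mathfrak m_Z([x-s,x+s])\asymp s^\gamma\qquad(x\in Z,\ 0<s\le1).$$
Enumerate these sets as $Z_1,Z_2,\dots$, and put $\mathfrak m=\sum_j2^{-j}\mathfrak m_{Z_j}$. This finite measure has no atoms.

Let $v$ be the convex $C^1$ function on $\mathbb R$ with $v(0)=v'(0)=0$ and $v''=2\,dx+\mathfrak m$. Then
$$\omega(s):=\sup_x\big(v'(x+s)-v'(x)\big)\to0\qquad(s\to0).$$
Let $v_i$ be standard mollifications of $v$. On $\mathbb R^n$ set
$$W=\sum_kv(x_k),\qquad W_i=\sum_kv_i(x_k),\qquad\Sigma=\{W=1\},\qquad\Sigma_i=\{W_i=1\}.$$
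For large $i$, $\Sigma_i$ is a smooth strictly convex hypersurface enclosing the origin. The radial parametrizations of $\Sigma_i$ by $S^m$ converge in $C^1$ to that of $\Sigma$. We identify the hypersurfaces in this way.

Give $\mathbb R^n$ the metric $\hat g$ of constant curvature $1$ obtained by central projection from a hemisphere. Let $h_i$ be the metric induced on $\Sigma_i$. The $h_i$ converge in $C^0$. Their distances therefore converge uniformly to a metric $d$ that is bi-Lipschitz to the Euclidean distance on $\Sigma$.

The connection of $\hat g$ is projectively equivalent to the Euclidean one. So the second fundamental form of $\Sigma_i$ for $\hat g$ is $D^2W_i|_{T\Sigma_i}/|dW_i|_{\hat g}$. Its eigenvalues are uniformly comparable to the Euclidean eigenvalues of $D^2W_i|_{T\Sigma_i}$, which are at least $2$.

The Gauss equation now gives $\operatorname{Rm}(h_i)\ge1+c$, with $c>0$ independent of $i$, and
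$$d\nu_{h_i}\asymp\sigma_2\big(D^2W_i|_{T\Sigma_i}\big)\,dA=\sum_{k<l}v_i''(x_k)\,v_i''(x_l)\sum_{j\ne k,l}N_j^2\;dA.\tag{7.1}$$
Here $\sigma_2$ is the second elementary symmetric function, and $N$ and $dA$ are the Euclidean unit normal and area. The equality holds because $D^2W_i$ is diagonal and the projection of $e_k\wedge e_l$ to $\Lambda^2N^\perp$ has squared length $1-N_k^2-N_l^2$.

### Decay and positivity

Projection of $\Sigma_i$ along $e_j$ is at most two-to-one, and has Jacobian $|N_j|\ge N_j^2$. So for every open coordinate cube $Q\subset\mathbb R^n$ of side $s$, (7.1) gives
$$\nu_{h_i}(\Sigma_i\cap Q)\lesssim\omega(s)^2s^{n-3}.$$
A subsequence of $\nu_{h_i}$ therefore converges weakly to a finite measure $\bar\nu$ that satisfies the same bound.

Let $M$ be the expander given by Proposition 5.2. By Corollary B(a), $\overline R(r)\lesssim\omega(C/r)^2\to0$. Proposition 5.2(c) then gives $\operatorname{Rm}>0$.

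### The slow directions

Let $O\subset\Sigma$ be open and nonempty. It contains a point with $x_n\ne0$, and there $v'(x_n)\ne0$. Near this point, $\Sigma$ and $\Sigma_i$ are graphs over a small open cube $Q\subset(-1,1)^m$. These graphs converge in $C^1$ and have $|N_n|\ge c$. We may assume that the limiting graph lies in $O$.

Keep only the term $(k,l,j)=(1,2,n)$ in (7.1) and pass to the limit. In the graph coordinates,
$$\bar\nu\gtrsim\mathfrak m\otimes\mathfrak m\otimes dx_3\cdots dx_m\qquad\text{on }Q.$$

Given $\alpha\in(0,2]$, take a rational $\gamma\in(0,\alpha/2)$. Choose sets $Z,Z'$ of dimension $\gamma$ from our list, and a closed cube $Q'\subset\mathbb R^{n-3}$ (a point if $n=3$), such that $F=Z\times Z'\times Q'\subset Q$. By the mass distribution principle, $\dim_HF\ge n-3+2\gamma$.

For $\theta$ in the graph over $F$ and $s\le1$, we have $\bar\nu(B(\theta,s))\gtrsim s^{n-3+2\gamma}$. By (4.1), $R(\rho,\theta)\gtrsim\rho^{-2\gamma}$, and hence $\rho^\alpha R(\rho,\theta)\to\infty$.

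Letting $\gamma\uparrow\alpha/2$ shows that the set in Theorem D has dimension at least $n-3+\alpha$. Corollary B(d) gives the opposite inequality. ∎
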